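\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\vol}{{\rm vol}}
\newcommand{\trace}{{\rm tr}\,}
\newcommand{\diam}{{\rm diam}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Absolute continuity of Wasserstein barycenters over Riemannian manifolds by local diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kim and Pass on the absolute continuity of Wasserstein barycenters over a compact Riemannian manifold, including their $L^\infty$ bound on the density. We diffuse the part of the barycenter lying in an open set and use the result as a competitor in the minimization problem. Finitely supported and general measures $\Omega\in P(P(M))$ are treated at once, using only classical facts about transport between two measures. The same estimate gives the compact case of Ma's extension, in which $\Omega$ is only assumed to charge the absolutely continuous measures.
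\end{abstract}

\tableofcontents

\section{Introduction}\label{sec: intro}

The subject of this paper is the regularity of averages of probability measures on a compact Riemannian manifold $M$ of dimension $n$.

The set $P(M)$ of Borel probability measures on $M$ carries the Wasserstein distance
\[
W_2(\nu,\mu)=\Big(\min_\gamma\int_{M\times M}d^2(x,y)\,d\gamma(x,y)\Big)^{1/2},
\]
where $\gamma$ ranges over the couplings of $\nu$ and $\mu$. One averages in this space by least squares.

\begin{definition}[\bf Wasserstein barycenter]
Given a Borel probability measure $\Omega$ on $P(M)$, we call $\bar\mu\in P(M)$ a barycenter of $\Omega$ if it minimizes
\begin{equation}\label{eq: F}
F(\nu):=\frac12\int_{P(M)}W_2^2(\nu,\mu)\,d\Omega(\mu)
\end{equation}
over $P(M)$.
\end{definition}

When $\Omega$ has two atoms, barycenters are displacement interpolants, whose absolute continuity goes back to McCann \cite{m} in $\mathbb R^n$ and to Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{cms} on manifolds. Agueh and Carlier \cite{ac} treated finitely many measures in $\mathbb R^n$. The theorem which concerns us is due to Kim and Pass \cite[Theorems 5.1 and 6.1]{kp}, and has two parts. First, if $\Omega$ is finitely supported and one of its atoms is absolutely continuous, then so is $\bar\mu$. Second, if an arbitrary $\Omega$ charges the set $\A_L$ of measures with density at most $L$, then $\bar\mu$ has a density $\bar f$ with
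\begin{equation}\label{eq: KP}
\|\bar f\|_\infty\le\frac{L}{C\,\Omega(\A_L)^n}.
\end{equation}
The constant $C$ depends only on $n$, the diameter and a lower Ricci bound, and $C=1$ when $Ric\ge0$. (Remark~\ref{rmk: constant} corrects a misprint in the formula for $C$ in the remaining case.)

The proof in \cite{kp} starts from multi-marginal transport and a Lipschitz inverse for the barycenter map on $M$. It approximates all but one of finitely many measures by discrete ones, derives first and second order balance conditions for the potentials, and then approximates $\Omega$ by finitely supported measures. Ma \cite{ma} showed that $\bar\mu$ is absolutely continuous as soon as $\Omega$ charges the set $P_{ac}(M)$ of absolutely continuous measures, even on complete manifolds with a lower Ricci bound. His argument also passes through finitely supported $\Omega$, and adds a Hessian equality, a new class of displacement functionals and Souslin space theory. The scheme of \cite{kp} for finitely many measures remains in use; see \cite{lin}.

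The shortest route to absolute continuity that we know of, and the closest to ours, is that of Han, Liu and Zhu \cite{hlz}. Inspired by Daneri and Savar\'e \cite{ds}, they run the heat flow from $\bar\mu$ and integrate an evolution variational inequality against $\Omega$. On ${\rm RCD}(K,N)$ spaces this gives absolute continuity when $\Omega$ charges the measures of finite entropy; they also prove the first part of the Kim--Pass theorem in that setting. Their argument takes as input the dimensional evolution variational inequality of Erbar, Kuwada and Sturm \cite{eks}, and the Jensen inequality it produces bounds the entropy of $\bar\mu$ rather than the supremum of $\bar f$.

Our contribution is {\bf a direct proof of one estimate, Theorem~\ref{thm: main}, which contains both parts of the Kim--Pass theorem and the compact case of Ma's theorem}; see {\bf Corollaries~\ref{cor: bounded} and \ref{cor: ac}}. The idea is to diffuse only the part of $\bar\mu$ in an open set $U$, by one linear elliptic equation. Let $m=\bar\mu(U)$, and suppose for illustration that $Ric\ge0$. Diffusing for a short time $\epsilon$ increases $\frac12W_2^2(\cdot,\mu)$ by at most $\epsilon nm$, whatever $\mu$ is. If $\mu\in\A_L$, the transport to $\mu$ must spread the mass $m$ over a volume at least $m/L$, and this improves the bound, to first order, by $\epsilon nm\,(m/L\vol(U))^{1/n}$. Since $F$ cannot decrease, we must have
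\[
\Omega(\A_L)\Big(\frac{m}{L\,\vol(U)}\Big)^{1/n}\le1,
\]
which is \eqref{eq: KP}. Because $U$ is arbitrary, a linear diffusion suffices for an $L^\infty$ bound.

The proof uses Kantorovich duality, the Jacobian equation for two measures and the basic Ricci comparison inequalities, all of which are also background in \cite{kp}. It involves no multi-marginal problem, no approximation of $\Omega$, no balance conditions, no measurable family of potentials and no gradient flow theory. It is confined to smooth compact manifolds, so it does not recover the non-compact and non-smooth results of \cite{ma,hlz}.

Several ingredients are borrowed. Testing the minimality of $\bar\mu$ against a diffusion is the idea of \cite{hlz}. Passing to a piece of a measure is a standard way to localize estimates on displacement interpolants \cite[Chapter 19]{V}, and Bertrand and Ma \cite{bm} use a restriction property of barycenters on metric graphs. The combination of the Jacobian equation, the arithmetic-geometric mean inequality and integration by parts in Section~\ref{sec: potential} is familiar from the transport proof of the Sobolev inequality \cite{cnv}; a determinant inequality plays the corresponding role in \cite[Theorem 4.6]{kp}.

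\medskip
{\bf Organization of the paper:}
Section~\ref{sec: prelim} fixes notation and states the classical results we quote. In Section~\ref{sec: potential} we estimate the Laplacian of a single Kantorovich potential. Section~\ref{sec: main} contains the main theorem, its proof and its consequences.

\section{Notation, definitions, and preliminary results}\label{sec: prelim}

\subsection{Notation and assumptions}

The following conventions are in force throughout.
\begin{itemize}
\item $M$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $n$, and $Ric\ge-K$ with $K\ge0$. We set $c=d^2/2$.
\item With $D=\sqrt K\,\diam(M)$, we put
\begin{equation}\label{eq: constants}
H=\frac{D}{\tanh D},\qquad J=\Big(\frac{\sinh D}{D}\Big)^{n-1},\qquad C=\frac1{JH^n}.
\end{equation}
All three equal $1$ when $K=0$.
\item Integrals with no measure indicated are taken with respect to $\vol$. An inequality between measures is meant on every Borel set, and $t_+=\max(t,0)$.
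\item $P(M)$ has the weak-* topology, which is compact and metrized by $W_2$. The functional $F$ is Lipschitz for $W_2$, so barycenters exist.
\end{itemize}

\subsection{Measures with almost bounded density}

To treat bounded and unbounded densities together, we allow a small amount of exceptional mass.

\begin{definition}[\bf The sets $\A_{L,\delta}$]
For $L>0$ and $\delta\ge0$, let $\A_{L,\delta}$ consist of those $\mu\in P(M)$ for which
\begin{equation}\label{eq: A}
\mu(E)\le L\,\vol(E)+\delta\qquad\text{for every Borel set }E\subset M.
\end{equation}
\end{definition}

Thus $\A_{L,0}=\A_L$. By outer regularity of $\vol$, it is enough to check \eqref{eq: A} on open sets $E$. For such $E$ the map $\mu\mapsto\mu(E)$ is lower semicontinuous, so $\A_{L,\delta}$ is closed. Moreover,
\begin{equation}\label{eq: Pac}
P_{ac}(M)=\bigcap_{j\ge1}\ \bigcup_{L\in\mathbb N}\A_{L,1/j}.
\end{equation}
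Indeed, $g\,\vol$ satisfies \eqref{eq: A} with $\delta=\int_M(g-L)_+$, which tends to $0$ as $L\to\infty$, while a measure in the right-hand side vanishes on null sets. In particular $P_{ac}(M)$ is Borel.

\begin{lemma}[\bf Truncation]\label{lem: truncation}
If $\mu\in\A_{L,\delta}$, there is a Borel function $\theta:M\to[0,1]$ such that $\theta\mu\le L\,\vol$ and $\int_M(1-\theta)\,d\mu\le\delta$.
\end{lemma}

\begin{proof}
Choose a Borel null set $N$ outside which $\mu$ has a density $g$. Let $\theta=0$ on $N$ and $\theta=\min(1,L/g)$ elsewhere. Then $\theta\mu\le L\,\vol$, and $\int_M(1-\theta)\,d\mu=\mu(E)-L\,\vol(E)$ for $E=N\cup\{g>L\}$.
\end{proof}

\subsection{Optimal transport between two measures}

A function of the form $\phi(x)=\min_{y\in M}\{c(x,y)-\psi(y)\}$, with $\psi$ continuous, is called $c$-concave. It is Lipschitz, and wherever it is differentiable the minimum is attained only at
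\[
T(x):=\exp_x(-\nabla\phi(x));
\]
see McCann \cite{m3} or \cite[Lemma 3.3]{cms}.

\begin{theorem}[{\bf Kantorovich duality; see \cite[Theorem 5.10]{V}}]
For any $\nu,\mu\in P(M)$ there is a pair $\phi,\psi$ as above such that
\[
\tfrac12W_2^2(\nu,\mu)=\int_M\phi\,d\nu+\int_M\psi\,d\mu.
\]
Every optimal coupling of $\nu$ and $\mu$ is concentrated on the set where $\phi(x)+\psi(y)=c(x,y)$.
\end{theorem}

We call such a $\phi$ a \emph{potential from $\nu$ to $\mu$}. Two consequences will be used. Integrating $\phi(x)+\psi(y)\le c(x,y)$ against an optimal coupling of $\nu'$ and $\mu$ gives
\begin{equation}\label{eq: subgradient}
\tfrac12W_2^2(\nu,\mu)-\tfrac12W_2^2(\nu',\mu)\le\int_M\phi\,d(\nu-\nu')\qquad\text{for all }\nu'\in P(M).
\end{equation}
Next, even if $\nu$ is not absolutely continuous,
\begin{equation}\label{eq: submeasure}
0\le\rho\,\vol\le\nu\quad\Longrightarrow\quad T_\#(\rho\,\vol)\le\mu.
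\end{equation}
To see this, multiply an optimal coupling by $\frac{d(\rho\,\vol)}{d\nu}(x)\in[0,1]$. The resulting measure has first marginal $\rho\,\vol$, so it is concentrated on the graph of $T$, and its second marginal is at most $\mu$.

\begin{theorem}[{\bf Jacobian equation; see \cite[Propositions 3.14 and 4.1, Theorem 4.2]{cms}}]\label{thm: CMS}
A $c$-concave function $\phi$ is semi-concave, and so has a Hessian $\nabla^2\phi(x)$ in the sense of Alexandrov at almost every $x$. At such points $T(x)$ is not in the cut locus of $x$, and
\[
A(x):=\nabla^2_{xx}c(x,y)\big|_{y=T(x)}-\nabla^2\phi(x)
\]
is symmetric and nonnegative. If $f,g\ge0$ are integrable and $T_\#(f\,\vol)=g\,\vol$, then almost everywhere on $\{f>0\}$,
\[
f(x)=g(T(x))\,\det\big[d(\exp_x)_{-\nabla\phi(x)}\big]\,\det A(x).
\]
\end{theorem}

We also recall that the distributional Laplacian of a semi-concave function $\phi$ is a measure with absolutely continuous part $\trace\nabla^2\phi$ and nonpositive singular part; see \cite[Chapter 14]{V}, or \cite[Sections 6.3 and 6.4]{eg} in charts. Hence
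\begin{equation}\label{eq: parts}
\int_M\phi\,\Delta\rho\le\int_M\rho\,\trace\nabla^2\phi\qquad\text{for every smooth }\rho\ge0.
\end{equation}

\subsection{Ricci curvature and volume distortion}

Curvature enters only through the Laplacian comparison theorem and Bishop's inequality \cite[Section 7.1]{pet}. If $y=\exp_xv$ is not in the cut locus of $x$ and $|v|=d(x,y)$, they give
\begin{equation}\label{eq: comparison}
\Delta_xc(x,y)\le nH,\qquad 0<\det\big[d(\exp_x)_v\big]\le J.
\end{equation}

\section{The Laplacian of a Kantorovich potential}\label{sec: potential}

The estimate in this section concerns two arbitrary measures; barycenters play no role in it.

\begin{proposition}[\bf Laplacian estimate]\label{prop: laplacian}
Let $\nu,\mu\in P(M)$, let $\phi$ be a potential from $\nu$ to $\mu$, and let $\rho\ge0$ be a smooth function with $\rho\,\vol\le\nu$. Then
\begin{equation}\label{eq: all}
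\frac1n\int_M\phi\,\Delta\rho\le H\int_M\rho.
\end{equation}
If in addition $\mu\in\A_{L,\delta}$, then for every nonempty open set $U\subset M$,
\begin{equation}\label{eq: good}
\frac1n\int_M\phi\,\Delta\rho\le H\int_M\rho-\frac{\big(\int_U\rho-\delta\big)_+^{1+1/n}}{\big(JL\,\vol(U)\big)^{1/n}}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq: comparison} and the arithmetic-geometric mean inequality for $A\ge0$, we have $\trace\nabla^2\phi\le nH-\trace A\le nH-n(\det A)^{1/n}$ almost everywhere. So \eqref{eq: parts} gives
\begin{equation}\label{eq: trace}
\frac1n\int_M\phi\,\Delta\rho\le H\int_M\rho-\int_M\rho\,(\det A)^{1/n},
\end{equation}
and \eqref{eq: all} follows.

Now let $\mu\in\A_{L,\delta}$, take $\theta$ from Lemma~\ref{lem: truncation}, and set $\tilde\rho=(\theta\circ T)\,\rho\le\rho$. (When $\delta=0$ one can simply take $\tilde\rho=\rho$.) By \eqref{eq: submeasure},
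\[
T_\#(\tilde\rho\,\vol)\le\theta\mu\le L\,\vol,\qquad\int_M(\rho-\tilde\rho)\le\int_M(1-\theta)\,d\mu\le\delta.
\]
The first inequality, the Jacobian equation and \eqref{eq: comparison} yield $\tilde\rho\le JL\det A$ almost everywhere. Using H\"older's inequality on $U$, we obtain
\[
\int_M\rho\,(\det A)^{1/n}\ge\frac{\int_U\tilde\rho^{\,1+1/n}}{(JL)^{1/n}}\ge\frac{\big(\int_U\tilde\rho\big)^{1+1/n}}{\big(JL\,\vol(U)\big)^{1/n}}.
\]
Since $\int_U\tilde\rho\ge(\int_U\rho-\delta)_+$, inserting this in \eqref{eq: trace} proves \eqref{eq: good}.
\end{proof}

\section{Absolute continuity of the Wasserstein barycenter}\label{sec: main}

We can now state and prove the main result. It applies to every minimizer of $F$, so uniqueness of the barycenter is not needed.

\begin{theorem}[\bf Mass estimate for barycenters]\label{thm: main}
Let $\Omega$ be a Borel probability measure on $P(M)$, and let $L>0$ and $\delta\ge0$ be such that $p:=\Omega(\A_{L,\delta})>0$. Then every barycenter $\bar\mu$ of $\Omega$ satisfies
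\begin{equation}\label{eq: main}
\bar\mu(E)\le\frac{L}{C\,p^n}\,\vol(E)+(n+1)\delta\qquad\text{for every Borel set }E\subset M,
\end{equation}
with $C$ as in \eqref{eq: constants}.
\end{theorem}

\subsection{Proof of the mass estimate}

\begin{proof}[\bf Proof of Theorem~\ref{thm: main}]
It suffices to prove \eqref{eq: main} for an open set $U$ with $m:=\bar\mu(U)>0$. Write $\bar\mu=\sigma+\tau$, where $\sigma$ is the restriction of $\bar\mu$ to $U$.

We first diffuse $\sigma$. Smooth densities are weak-* dense and $F$ is continuous, so there are smooth functions $f_k\ge0$ with $\int_Mf_k=m$ such that $f_k\vol\to\sigma$ weakly-* and
\begin{equation}\label{eq: almost}
F(\nu_k')\le F(\bar\mu)+\frac1{k^2},\qquad\text{where }\nu_k':=\tau+f_k\vol.
\end{equation}
Let $\rho_k$ be the smooth solution on $M$ of
\begin{equation}\label{eq: resolvent}
\rho_k-\frac1k\Delta\rho_k=f_k.
\end{equation}
Evaluating at a minimum point shows that $\rho_k\ge0$, and integrating shows that $\int_M\rho_k=m$. Thus $\nu_k:=\tau+\rho_k\vol$ is a probability measure. For smooth $\zeta$ we have $|\int_M\zeta(\rho_k-f_k)|\le\frac mk\|\Delta\zeta\|_\infty$, so $\rho_k\vol\to\sigma$ weakly-* as well. As $U$ is open and carries all the mass of $\sigma$, it follows that $\int_U\rho_k\to m$. Therefore
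\[
b_k:=\frac{\big(\int_U\rho_k-\delta\big)_+^{1+1/n}}{\big(JL\,\vol(U)\big)^{1/n}}\ \longrightarrow\ b:=\frac{(m-\delta)_+^{1+1/n}}{\big(JL\,\vol(U)\big)^{1/n}}.
\]

We now compare $\nu_k$ with $\nu_k'$. Fix $\mu\in P(M)$ and let $\phi$ be a potential from $\nu_k$ to $\mu$. By \eqref{eq: subgradient}, \eqref{eq: resolvent} and Proposition~\ref{prop: laplacian},
\[
\tfrac12W_2^2(\nu_k,\mu)-\tfrac12W_2^2(\nu_k',\mu)\le\frac1k\int_M\phi\,\Delta\rho_k\le\frac nk\Big(Hm-b_k\,1_{\A_{L,\delta}}(\mu)\Big).
\]
The two ends of this chain do not involve $\phi$ and are Borel functions of $\mu$. Integrate them against $\Omega$. Since $F(\nu_k)\ge F(\bar\mu)$, \eqref{eq: almost} gives
\[
-\frac1{k^2}\le F(\nu_k)-F(\nu_k')\le\frac nk\,(Hm-p\,b_k).
\]
Multiplying by $k$ and letting $k\to\infty$, we find $p\,b\le Hm$. After raising to the power $n$, this reads
\[
m\Big(1-\frac\delta m\Big)_+^{n+1}\le\frac{JH^nL}{p^n}\,\vol(U)=\frac{L}{C\,p^n}\,\vol(U).
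\]
By Bernoulli's inequality the left-hand side is at least $m-(n+1)\delta$, which proves \eqref{eq: main}.
\end{proof}

\subsection{Density bound and absolute continuity}

The case $\delta=0$ is the second part of the Kim--Pass theorem.

\begin{corollary}[{\bf Upper bound on the density; \cite[Theorem 6.1]{kp}}]\label{cor: bounded}
If $\Omega(\A_L)>0$, then every barycenter of $\Omega$ is absolutely continuous, and its density satisfies
\[
\|\bar f\|_\infty\le\frac{L}{C\,\Omega(\A_L)^n}.
\]
\end{corollary}

Letting $\delta$ tend to $0$ instead gives the first part, with no restriction on the support of $\Omega$.

\begin{corollary}[{\bf Absolute continuity; \cite[Theorem 5.1]{kp}, \cite{ma}}]\label{cor: ac}
If $\Omega(P_{ac}(M))>0$, then every barycenter of $\Omega$ is absolutely continuous. This applies in particular to $\Omega=\sum_{i=1}^N\lambda_i\delta_{\mu_i}$ when $\lambda_1>0$ and $\mu_1$ is absolutely continuous.
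\end{corollary}

\begin{proof}
Let $\vol(E)=0$ and $j\ge1$. By \eqref{eq: Pac}, $\Omega(\A_{L,1/j})>0$ for some $L$, so Theorem~\ref{thm: main} gives $\bar\mu(E)\le(n+1)/j$. Let $j\to\infty$.
\end{proof}

\begin{example}[\bf Sharpness]
On a flat torus, let $\mu$ be uniform on a small ball $B_r(y)$, with density $L$. Let $\Omega$ give mass $p$ to $\mu$ and mass $1-p$ to the Dirac measure at $y$. The displacement interpolant between these two measures which is uniform on $B_{pr}(y)$ is a barycenter. Its density is $L/p^n$, so equality holds in Corollary~\ref{cor: bounded}.
\end{example}

\begin{remark}[\bf The constant]\label{rmk: constant}
In \cite{kp}, $C$ is a lower bound for the barycentric distortion coefficients. The bound supplied by Lemmas 2.7 and 2.8 there is $J^{-1}H^{-n}$, which is exactly our $C$. The formula displayed after Proposition 2.9 of the arXiv text reads, in our notation, $(J^{-1}H)^{-n}$. The two agree when $K=0$ or $n=1$. Otherwise the displayed formula is a misprint: it tends to infinity with $K$, whereas taking $\Omega=\delta_\mu$ shows that \eqref{eq: KP} cannot hold with $C>1$.
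\end{remark}

\begin{thebibliography}{99}

\bibitem{ac} M.~Agueh and G.~Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.}, 43:904--924, 2011.

\bibitem{bm} J.~Bertrand and J.~Ma. Wasserstein barycenters on metric graphs. arXiv:2604.17924, 2026.

\bibitem{cms} D.~Cordero-Erausquin, R.~J. McCann, and M.~Schmuckenschl\"ager. A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. \emph{Invent. Math.}, 146:219--257, 2001.

\bibitem{cnv} D.~Cordero-Erausquin, B.~Nazaret, and C.~Villani. A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities. \emph{Adv. Math.}, 182:307--332, 2004.

\bibitem{ds} S.~Daneri and G.~Savar\'e. Eulerian calculus for the displacement convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.}, 40:1104--1122, 2008.

\bibitem{eks} M.~Erbar, K.~Kuwada, and K.-T. Sturm. On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces. \emph{Invent. Math.}, 201:993--1071, 2015.

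\bibitem{eg} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{hlz} B.-X. Han, D.-Y. Liu, and Z.-N. Zhu. On the geometry of Wasserstein barycenter I. arXiv:2412.01190, 2024.

\bibitem{kp} Y.-H. Kim and B.~Pass. Wasserstein barycenters over Riemannian manifolds. \emph{Adv. Math.}, 307:640--683, 2017. Statement numbers refer to arXiv:1412.7726.

\bibitem{lin} H.~Lin. Multi-marginal optimal transport on sub-Riemannian manifolds. arXiv:2610.33721, 2026.

\bibitem{ma} J.~Ma. Absolute continuity of Wasserstein barycenters on manifolds with a lower Ricci curvature bound. arXiv:2310.13832, 2023.

\bibitem{m} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 128:153--179, 1997.

\bibitem{m3} R.~J. McCann. Polar factorization of maps on Riemannian manifolds. \emph{Geom. Funct. Anal.}, 11:589--608, 2001.

\bibitem{pet} P.~Petersen. \emph{Riemannian Geometry}. Third edition, Springer, 2016.

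\bibitem{V} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
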